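\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{challenge}{\begin{quote}\centering\scshape}{\end{quote}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{Shortest words of algebraic series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equivalence problem for automata over the concatenation product of series, that is, for weighted context-free grammars.
Its decidability amounts to a computable bound on the length of a shortest word on which two grammars differ.
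We do not settle this problem.
Our first result bounds instead the \emph{factors} of such words, for arbitrary grammars:
with $n$ nonterminals, and between any fixed prefix and suffix, the factors of a given length greater than $2nk\cdot 2^{nk^2}$ sum to a polynomial identity of $k\times k$ matrices.
The bound does not depend on the prefix and the suffix.
In particular, shortest counterexamples contain no high power of a short word.

Our second result bounds the whole counterexample whenever the sign of the difference is determined by a nondeterministic real-time counter machine, with any number of counters and with zero tests.
Thus equivalence of two unambiguous grammars is decidable when such a machine is given for one of the two languages, or for the complement of one of them.
This extends Semenov's theorem on regular languages.
\end{abstract}

\section{Introduction}

\paragraph{Products of series.}
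A \emph{series} over a finite alphabet $\Sigma$ assigns a rational number to each word.
Clemente~\cite{Clemente} associates a class of automata with every product of series defined by a product rule, and proves that equivalence is decidable when the product is bilinear, associative, and commutative.
The algorithm computes derivatives until they generate a stable polynomial ideal, and it terminates by Hilbert's basis theorem.

\paragraph{The concatenation product.}
The most familiar product outside this theory is concatenation, $(fg)(w)=\sum_{uv=w}f(u)g(v)$.
Its automata, called \emph{Cauchy automata}, are weighted context-free grammars, and they recognise the \emph{algebraic series}.
Their equivalence problem is an old open question~\cite{Kuich,FJKW}, raised again at the end of~\cite{Clemente}.
It contains the equivalence problem for unambiguous grammars.
Hilbert's theorem is unavailable here, since free noncommutative algebras are not Noetherian.

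\paragraph{Matrix substitution.}
Commutative algebra can be recovered by substituting $k\times k$ matrices for the letters.
A grammar then becomes a system of commutative polynomial equations, to which elimination theory applies.
This is the principle behind Semenov's theorem that equality of an unambiguous context-free language and a regular language is decidable~\cite{Semenov,SS}.
It shows that, if the shortest counterexamples to equivalence are very long, then they cancel when evaluated on small matrices.

This cancellation is global: it concerns the sum over all shortest counterexamples, and it says little about any one of them.
One would like to fix most of a counterexample and substitute matrices in a single factor.
However, fixing a prefix and a suffix enlarges the grammar by an amount depending on their length, which is the very quantity to be bounded.

\begin{challenge}
\textbf{First challenge}\\
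Make matrix substitution local, with bounds independent of the context.
\end{challenge}

\paragraph{Algorithms.}
Matrix substitution yields an algorithm when a finite automaton can tell the positive terms of the difference from the negative ones, since it then prevents cancellation.
With a local statement, it is enough that this can be done on one factor of one word.

\begin{challenge}
\textbf{Second challenge}\\
Decide equivalence when signs are determined by an infinite-state device.
\end{challenge}

\subsection{Main results}

The \emph{order} of a nonzero series $f$ is the least length of a word $w$ with $f(w)\neq0$, and the words attaining it are the \emph{shortest words} of $f$.
A series has \emph{dimension $n$} if it is a linear combination of the nonterminals of a weighted grammar in Chomsky normal form with $n$ nonterminals (§\ref{sec:prelim}).
For the difference of two grammars, $n$ is their total number of nonterminals.
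Let
\[
  B(n,k):=2nk\cdot 2^{nk^2}.
\]

\paragraph{First challenge: The factor theorem.}
The following holds for every algebraic series, with no assumption on ambiguity or on the shape of the recursion.

\begin{theorem}[Factor theorem]\label{thm:factor}
Let $f\neq0$ have dimension $n$ and order $L$.
Let $u,v\in\Sigma^*$, and assume that $\ell:=L-|u|-|v|$ is greater than $B(n,k)$.
Then, for every field $\F\supseteq\Q$ and every monoid morphism $\mu:\Sigma^*\to\F^{k\times k}$,
\[
  \sum_{w\in\Sigma^\ell} f(uwv)\cdot\mu(w)=0 .
\]
\end{theorem}

Two choices of $\mu$ give combinatorial information on each individual shortest word.

\begin{corollary}[Anagrams and powers]\label{cor:words}
Let $uwv$ be a shortest word of a series $f$ of dimension $n$.
\begin{enumerate}
\item If $|w|>2n\cdot2^n$, then the letters of $w$ can be permuted into a word $w'$ such that $f(uw'v)$ and $f(uwv)$ have opposite signs.
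\item If $w$ is a power of a nonempty word $z$, then $|w|\le B(n,|z|)$.
\end{enumerate}
\end{corollary}

The single word $a^{2^{n-1}}$ is a series of dimension $n$, by repeated squaring.
Hence for $k=1$ these bounds are optimal up to a factor of $4n$.

\paragraph{Second challenge: Counter machines.}
A language \emph{separates the signs} of $f$ if it contains every word where $f$ is negative and no word where $f$ is positive.
By a \emph{counter machine} we mean a nondeterministic real-time machine with counters over $\N$ and zero tests (§\ref{sec:counter}).
It may be ambiguous.

\begin{theorem}[Sign theorem]\label{thm:sign}
There is a computable function $R$, elementary for each fixed $c$, with the following property.
If $f\neq0$ has dimension $n$ and a counter machine with $s$ states and $c$ counters separates its signs, then the order of $f$ is less than $R(n,s,c)$.
\end{theorem}

\begin{corollary}[Decidability]\label{cor:decide}
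There is an algorithm which, given unambiguous grammars for languages $L_1,L_2$ and a counter machine promised to accept $L_2$ or its complement, decides whether $L_1=L_2$.
\end{corollary}

The grammar for $L_1$ is unrestricted.
Note that emptiness is already undecidable for these machines with two counters.
The algorithm uses only the size of the machine.

\paragraph{What is not proved.}
Theorem~\ref{thm:factor} does not bound $L$ in general, and Corollary~\ref{cor:decide} depends on a promise.
Equivalence of arbitrary weighted grammars, and of arbitrary unambiguous grammars, remains open.

\subsection{Related work}

The closest earlier results are Semenov's theorem and the work of Balaji, Clemente, Nosan, Shirmohammadi, and Worrell~\cite{BCNSW}.
The latter bound the order of algebraic series in commuting variables by a Bézout argument, and apply this to multiplicity equivalence on bounded languages.
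Our Lemma~\ref{lem:bezout} is an estimate of that kind, and the case $u=v=\e$ of Theorem~\ref{thm:factor} follows from it directly.
Our contribution is the independence from $u$ and $v$.
Matrix substitution and its obstruction by polynomial identities are familiar from identity testing~\cite{BW}, and identity testing has been applied to unambiguous grammars by Makarov~\cite{Makarov}.
Sénizergues~\cite{Senizergues} decides equivalence when both languages are deterministic, by different methods.

The proof borrows two devices.
Closure of context-free languages under cyclic shift is due to Oshiba and Maslov~\cite{Oshiba,Maslov}, and we use a weighted version of it.
Collecting all delayed responses of a linear system in one block triangular matrix is classical in the theory of system inversion~\cite{SM}.
Corollary~\ref{cor:words}(2) resembles the bound on the exponent of periodicity in Makanin's algorithm~\cite{Makanin}, although our bound depends on the length of the period.
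The case distinction on large and small counters in §\ref{sec:counter} follows Rackoff~\cite{Rackoff}.

\paragraph{\it Organisation.}
§\ref{sec:prelim} fixes notation.
§\ref{sec:matrices} recalls the global argument.
§\ref{sec:factor} proves the factor theorem, and §\ref{sec:counter} applies it to counter machines.
§\ref{sec:future} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We identify a word with the series that is $1$ on it and $0$ elsewhere.
A \emph{quadratic system} of dimension $n$ is a system of equations
\begin{equation}\label{eq:system}
  y_i=\sum_{a\in\Sigma}c_{i,a}\cdot a+\sum_{j,h=1}^n b_{i,j,h}\cdot y_jy_h
  \qquad(1\le i\le n)
\end{equation}
with rational coefficients.
By induction on the length of words, it has a unique solution with $y_i(\e)=0$ for all $i$, which we also denote by $y_1,\dots,y_n$.
The value $y_i(w)$ is the total weight of the derivation trees with root $y_i$ and yield $w$, where the weight of a tree is the product of the coefficients it uses.
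A series has \emph{dimension $n$} if it is of the form
\[
  f=\lambda_1y_1+\dots+\lambda_ny_n,\qquad\lambda_i\in\Q .
\]
We do not require $n$ to be minimal.

Apart from the constant term, every series recognised by a Cauchy automaton is effectively of this form.
Indeed, such an automaton gives equations $g_i=g_i(\e)+\sum_a a\cdot p_{a,i}(g_1,\dots,g_r)$, where the $p_{a,i}$ are noncommutative polynomials.
Substitute $g_i=g_i(\e)+y_i$, expand, and introduce a new variable for every nonempty proper prefix of a resulting monomial.
Constant terms can be compared directly.
Thus equivalence of Cauchy automata reduces to zeroness of a series of known dimension.

For a nonzero power series in one variable $t$, we write $\ord$ for its order of vanishing at $t=0$.

\section{Evaluation on matrices}\label{sec:matrices}

Fix a system~\eqref{eq:system}, a field $\F\supseteq\Q$, and a morphism $\mu:\Sigma^*\to\F^{k\times k}$.
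Let
\[
  Y_i:=\sum_{w\in\Sigma^*}y_i(w)\,t^{|w|}\mu(w)\ \in\ \F[[t]]^{k\times k},
\]
and let $Y$ be the tuple of the $nk^2$ entries of these matrices.
They vanish at $t=0$ and satisfy
\begin{equation}\label{eq:matrix}
  Y_i=t\sum_a c_{i,a}\,\mu(a)+\sum_{j,h}b_{i,j,h}\,Y_jY_h .
\end{equation}
We call $\rho\geq0$ a \emph{multiplicity bound} for $Y$ if
\[
  \ord Q(Y)\le\rho\cdot\deg Q
\]
for every commutative polynomial $Q$ over $\F$ such that $Q(Y)\ne0$.

We use Bézout's inequality in the following form~\cite[§12.3]{Fulton}: an isolated common zero of $r$ polynomials in $r$ variables has multiplicity at most the product of their degrees.

\begin{lemma}\label{lem:bezout}
The number $2^{nk^2}$ is a multiplicity bound for $Y$.
\end{lemma}

\begin{proof}
Let $Q(Y)\neq0$ have order $e>0$.
Replace $Y$ by a tuple of unknowns $X$, and view~\eqref{eq:matrix} as a set $E$ of $nk^2$ polynomials of degree at most $2$ in $t$ and $X$.
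Their Jacobian matrix with respect to $X$ is the identity at the origin.
By the formal implicit function theorem, substituting $Y$ for $X$ gives an isomorphism $\F[[t,X]]/(E)\cong\F[[t]]$.
Therefore
\[
  \F[[t,X]]/(E,Q)\cong\F[[t]]/(t^e).
\]
So the origin is an isolated zero of multiplicity $e$ of $nk^2+1$ polynomials in as many variables, and $e\le2^{nk^2}\deg Q$.
\end{proof}

If $f$ has order $L$, then the entries of $\sum_i\lambda_iY_i$ are linear in $Y$ and divisible by $t^L$.
They are therefore zero as soon as $L>2^{nk^2}$.
This is the global cancellation mentioned in the introduction.

If we fix a suffix $v$, then the corresponding matrix $\sum_wf(wv)t^{|w|}\mu(w)$ is a rational function of $Y$ whose degree may grow with $|v|$.
Applying Lemma~\ref{lem:bezout} to it gives a bound that grows with $|v|$ as well.
The next section removes this dependence.

\section{The factor theorem}\label{sec:factor}

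We first treat prefixes, which is the main step, and then move an arbitrary factor to the front of the word.

\subsection{Prefixes}

\begin{lemma}[Prefix lemma]\label{lem:prefix}
Let $f=\sum_i\lambda_iy_i$ have dimension $n$ and vanish on all words shorter than $L$.
Let $\mu:\Sigma^*\to\F^{k\times k}$ be a morphism, and let $\rho$ be a multiplicity bound for the corresponding tuple $Y$.
If $v_0\in\Sigma^*$ and $\ell=L-|v_0|$ satisfy $\sum_{w\in\Sigma^\ell}f(wv_0)\mu(w)\neq0$, then $\ell\le nk\rho$.
\end{lemma}

The idea is to share the cost of a long suffix among many suffixes.
A word of length $T$ has almost $T$ factors of a given length $m$, and all of them can be processed by one linear system of size proportional to $T$.
For the least $m$ giving a nonzero result, the results lie on the diagonal of a triangular matrix, so their orders add up in its determinant.

\begin{proof}
For $v\in\Sigma^*$, let
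\[
  Y_{i,v}:=\sum_{w\in\Sigma^*}y_i(wv)\,t^{|w|}\mu(w)
  \qquad\text{and}\qquad
  G_v:=\sum_i\lambda_iY_{i,v}.
\]
For $|v|\le L$, the matrix $G_v$ is divisible by $t^{L-|v|}$.
By assumption, $G_{v_0}\neq0$.
Let $m\le|v_0|$ be the least length of a word $v$ with $G_v\neq0$.
Since $\ell\le L-m$, it suffices to prove
\begin{equation}\label{eq:goal}
  L-m\le nk\rho .
\end{equation}
If $m=0$, then a nonzero entry of $G_\e$ is linear in $Y$, and so $L\le\rho$.
Assume from now on that $m\ge1$.

\medskip\noindent\emph{A linear recurrence.}
Let $v\neq\e$.
A factorisation of $wv$ into two nonempty words has its cut either within $w$, possibly at its right end, or strictly inside $v$.
Hence~\eqref{eq:system} gives
\begin{equation}\label{eq:rec}
  Y_{i,v}=c_{i,v}\,I_k+\sum_{j,h}b_{i,j,h}\,Y_j\,Y_{h,v}
   +\sum_{\substack{v=v_1v_2\\ v_1,v_2\neq\e}}\ \sum_{j,h}b_{i,j,h}\,y_h(v_2)\,Y_{j,v_1},
\end{equation}
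where $c_{i,v}:=0$ unless $v$ is a letter.

\medskip\noindent\emph{A generic word.}
Fix $T\ge m$.
Take commuting indeterminates $\xi_{r,a}$ for $1\le r\le T$ and $a\in\Sigma$, and let
\[
  \xi_r:=\sum_a\xi_{r,a}\cdot a,
  \qquad
  \xi[p,q]:=\xi_{p+1}\cdots\xi_q\quad(0\le p<q\le T).
\]
Thus $\xi[p,q]$ is a linear combination of all words of length $q-p$, whose coefficients are distinct monomials.
Extend $Y_{i,v}$, $G_v$, and $y_h(v)$ linearly in $v$ to such combinations.

For $1\le q\le T$ and $0\le p<T$, let $U_{q,p}$ be the $nk\times k$ matrix obtained by stacking $Y_{1,\xi[p,q]},\dots,Y_{n,\xi[p,q]}$ if $p<q$, and let $U_{q,p}:=0$ otherwise.
Define the following matrices, made of $k\times k$ blocks:
\begin{align*}
  A&:=\Big(\sum_jb_{i,j,h}Y_j\Big)_{i,h},
  &D_{q,r}&:=\Big(\sum_hb_{i,j,h}\,y_h(\xi[r,q])\,I_k\Big)_{i,j},
  &C_q&:=\Big(\sum_ac_{i,a}\xi_{q,a}\,I_k\Big)_i .
\end{align*}
Only $A$ involves $Y$ or $t$.
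By~\eqref{eq:rec}, for all $p$ and $q$ we have
\[
  (I_{nk}-A)\,U_{q,p}-\sum_{1\le r<q}D_{q,r}\,U_{r,p}=
  \begin{cases}C_q&\text{if }q=p+1,\\0&\text{otherwise.}\end{cases}
\]
Write these equations as $MU=C$, where $U=(U_{q,p})_{q,p}$.
The matrix $M$ has size $nkT\times nkT$ and is block lower triangular, with diagonal blocks $I_{nk}-A$.
Its entries have degree at most $1$ in $Y$.
Since $A$ vanishes at $t=0$, the determinant $\det M=\det(I_{nk}-A)^T$ is a unit of $\F[[t]]$.
In particular, $U=M^{-1}C$.

\medskip\noindent\emph{A triangular minor.}
Choose indices $\alpha,\beta$ such that $(G_v)_{\alpha,\beta}\neq0$ for some word $v$ of length $m$.
Let $H$ be the square matrix with rows $q=m,\dots,T$, columns $p=0,\dots,T-m$, and entries
\[
  H_{q,p}:=\begin{cases}(G_{\xi[p,q]})_{\alpha,\beta}&\text{if }p<q,\\0&\text{otherwise.}\end{cases}
\]
By minimality of $m$, we have $H_{q,p}=0$ whenever $q-p<m$.
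So $H$ is lower triangular, with the $T-m+1$ diagonal entries $H_{p+m,p}$.
Each of them is divisible by $t^{L-m}$.
Each of them is nonzero, since as a polynomial in the $\xi_{r,a}$ it has $(G_v)_{\alpha,\beta}$ among its coefficients.
As $\F[[t]][\xi]$ is a domain,
\begin{equation}\label{eq:lower}
  \det H\neq0\qquad\text{and}\qquad t^{(T-m+1)(L-m)}\ \text{divides}\ \det H .
\end{equation}

\medskip\noindent\emph{Its degree.}
The matrix $H$ is obtained from $U$ by selecting columns and taking rational linear combinations of rows.
Thus $H=\Lambda M^{-1}C'$, where $\Lambda$ has rational entries and $C'$ consists of some columns of $C$.
By the Schur complement formula,
\[
  \det\begin{pmatrix}M&C'\\-\Lambda&0\end{pmatrix}=\det M\cdot\det H .
\]
In the matrix on the left, $Y$ occurs only in the first $nkT$ rows, with degree at most $1$, and $t$ occurs only through $Y$.
Hence the coefficient of any monomial in the $\xi_{r,a}$ on the left is of the form $Q(Y)$, for a polynomial $Q$ over $\F$ of degree at most $nkT$.
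By~\eqref{eq:lower}, one such coefficient is nonzero, and it has order at least $(T-m+1)(L-m)$.
The multiplicity bound gives
\[
  (T-m+1)(L-m)\le\rho\cdot nkT .
\]
This holds for every $T\ge m$.
Dividing by $T$ and letting $T$ tend to infinity proves~\eqref{eq:goal}.
\end{proof}

\subsection{Rotation}

Let $\#$ be a new letter.
Extend~\eqref{eq:system} to a quadratic system of dimension $2n$ over $\Sigma\cup\{\#\}$ by the equations
\begin{equation}\label{eq:rot}
  z_i=\lambda_i\cdot\#+\sum_{p,h}b_{p,i,h}\cdot y_hz_p+\sum_{p,j}b_{p,j,i}\cdot z_py_j
  \qquad(1\le i\le n).
\end{equation}
For $a\in\Sigma$, let $f_a:=\sum_ic_{i,a}z_i$.

\begin{lemma}[Rotation lemma]\label{lem:rot}
The series $f_a$ is supported on words with exactly one occurrence of $\#$, and $f_a(v\#u)=f(uav)$ for all $u,v\in\Sigma^*$.
\end{lemma}

\begin{proof}
The first statement holds for every $z_i$, by induction on the length of words.

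Let $K_i(u,v)$ be the total weight of the partial derivation trees with frontier $u\,y_i\,v$, where a root labelled $y_p$ contributes an additional factor $\lambda_p$.
The leaf $y_i$ is either the root, or the left child of some $y_p$, or the right child of some $y_p$.
Removing it together with the subtree of its sibling gives
\[
  K_i(u,v)=\lambda_i\cdot[uv=\e]
  +\sum_{v=v_1v_2}\sum_{p,h}b_{p,i,h}\,y_h(v_1)K_p(u,v_2)
  +\sum_{u=u_1u_2}\sum_{p,j}b_{p,j,i}\,K_p(u_1,v)\,y_j(u_2).
\]
By~\eqref{eq:rot}, the numbers $z_i(v\#u)$ satisfy the same recurrence.
Since every $y_j$ vanishes on $\e$, induction on $|uv|$ gives $z_i(v\#u)=K_i(u,v)$.
Finally, in a derivation tree of $uav$ the displayed letter is produced by some rule $y_i\to a$.
Thus $f(uav)=\sum_ic_{i,a}K_i(u,v)$.
\end{proof}

\subsection{Arbitrary factors}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We assume that the sum is nonzero and show $\ell\le B(n,k)$.
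If $u=\e$, then Lemmas~\ref{lem:bezout} and~\ref{lem:prefix} give $\ell\le nk\cdot2^{nk^2}$.

Otherwise, write $u=u'a$ and extend $\mu$ by $\mu(\#):=0$.
By Lemma~\ref{lem:rot}, the series $f_a$ has dimension $2n$ and vanishes on words shorter than $L$.
The word $v_0:=v\#u'$ has length $L-\ell$, and
\[
  \sum_{w\in(\Sigma\cup\{\#\})^\ell}f_a(wv_0)\,\mu(w)=\sum_{w\in\Sigma^\ell}f(uwv)\,\mu(w)\neq0 .
\]
Every $z_i$ evaluates to the zero matrix, because $\mu(\#)=0$.
Therefore $2^{nk^2}$ is still a multiplicity bound for the extended system.
Lemma~\ref{lem:prefix} gives $\ell\le2nk\cdot2^{nk^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:words}]
For the first point, take $k=1$ and map the letters to distinct commuting indeterminates.
In Theorem~\ref{thm:factor}, the coefficient of the monomial $\mu(w)$ is the sum of $f(uw'v)$ over the anagrams $w'$ of $w$.
This sum is zero and has the nonzero term $f(uwv)$, so it has a term of the opposite sign.

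For the second point, let $\mu$ be given by the transition matrices of a cycle with $|z|$ states reading $z$.
Then $\mu(w')_{1,1}$ is $1$ for $w'\in z^*$ and $0$ otherwise.
The only word of length $|w|$ in $z^*$ is $w$.
So the $(1,1)$ entry of the sum in Theorem~\ref{thm:factor} is $f(uwv)\ne0$, and $|w|\le B(n,|z|)$.
\end{proof}

\begin{example}\label{ex:commutator}
The series $(ab-ba)^{2^r}$ has dimension $r+3$ and order $2^{r+1}$.
It vanishes on commuting arguments, and the cancellation is local:
every factor of length $3$ of a shortest word contains a whole block $ab$ or $ba$, and reversing this block changes the sign.
Corollary~\ref{cor:words} says that every algebraic series behaves in this way, with $3$ replaced by $2n\cdot2^n+1$.
\end{example}

\section{The equivalence problem}\label{sec:counter}

\paragraph{Counter machines.}
A \emph{counter machine} has a finite set of states, some of them initial, and $c$ counters over $\N$, initially zero.
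Each transition reads one letter.
It specifies a source and a target state, which counters must be zero and which must be positive, and an update in $\{-1,0,1\}^c$.
Counters must remain nonnegative.
A word is accepted if some run on it ends in an accepting configuration.
The set of accepting configurations is arbitrary, since the proof does not inspect it.

\paragraph{The bound.}
Fix $n$, $s$, and $c$.
Let $R_{-1}:=0$ and, for $0\le j\le c$,
\[
  k_j:=s\cdot(R_{j-1}+1)^j,\qquad
  \ell_j:=B(n,k_j)+1,\qquad
  R_j:=\ell_j+R_{j-1}.
\]
Define $R(n,s,c):=R_c$.
Each step adds one exponential, so $R$ is elementary for fixed $c$.

A long run has a stretch on which every counter is either small enough to be stored in a finite control, or too large to reach zero.
On such a stretch, the effect of the run depends only on how often each transition is used, and this is information that matrices can record.

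\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Assume that $f$ has order $L\ge R_c$.
Then $L>B(n,1)$, so by Corollary~\ref{cor:words}(1) there is a word $x$ of length $L$ with $f(x)<0$.
Fix an accepting run of the machine on $x$.
Call a position $p\in\{0,\dots,L\}$ of this run \emph{$j$-good} if $L-p\ge R_j$ and at least $c-j$ counters have value greater than $R_j$ at position $p$.

\begin{claim}
For $0\le j\le c$, no position is $j$-good.
\end{claim}

Since position $0$ is $c$-good, the claim gives the desired contradiction.
We prove it by induction on $j$.
Suppose that $p$ is $j$-good.
Choose $c-j$ counters with value greater than $R_j$ at $p$ and call them \emph{large}; call the other $j$ counters \emph{small}.

At each of the positions $p,\dots,p+\ell_j$, the large counters are greater than $R_j-\ell_j=R_{j-1}$, and at least $R_{j-1}$ letters remain.
If a small counter exceeded $R_{j-1}$ at one of these positions, then $j\geq1$ and that position would be $(j-1)$-good, against the induction hypothesis.
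So the small counters stay in $\{0,\dots,R_{j-1}\}$ throughout this stretch.

Consider the finite labelled multigraph whose $k_j$ vertices are the pairs of a state and a valuation of the small counters in $\{0,\dots,R_{j-1}\}$.
From each vertex, put one edge for every transition of the machine which leaves that state, tests all large counters to be positive, is enabled by the given values of the small counters, and keeps them in range.
The edge leads to the updated vertex and is labelled by the letter of the transition.

Write $x=uwv$ with $|u|=p$ and $|w|=\ell_j$.
The run on $w$ gives a path $\pi$ in this graph, say from $\alpha$ to $\beta$.
Give each edge $e$ its own commuting indeterminate $\theta_e$, and define a morphism $\mu$ into $k_j\times k_j$ matrices over $\Q(\theta)$ by
\[
  \mu(a)_{\gamma,\gamma'}:=\sum\{\theta_e\mid e\text{ is an edge from }\gamma\text{ to }\gamma'\text{ labelled }a\}.
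\]
Since $\ell_j>B(n,k_j)$, Theorem~\ref{thm:factor} applies to $u$, $v$, and $\mu$.
Take the $(\alpha,\beta)$ entry, and in it the coefficient of the product of the indeterminates along $\pi$.
This gives
\begin{equation}\label{eq:paths}
  \sum_{\pi'}f\big(u\cdot\mathrm{label}(\pi')\cdot v\big)=0,
\end{equation}
where $\pi'$ ranges over the paths from $\alpha$ to $\beta$ with the same multiset of edges as $\pi$.

Every such $\pi'$ is a run of the machine from the configuration at position $p$.
Indeed, the graph enforces the tests on the small counters, and the large counters start above $\ell_j$ and so remain positive for $\ell_j$ steps.
Moreover, $\pi'$ ends in the same configuration as $\pi$: the state and the small counters are given by $\beta$, and the large counters receive the same total update.
Hence $u\cdot\mathrm{label}(\pi')\cdot v$ is accepted.
Since the machine separates the signs of $f$, no term of~\eqref{eq:paths} is positive.
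The term of $\pi$ itself is $f(x)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
First compare the two languages on the empty word.
Then put both grammars in Chomsky normal form, which can be done preserving unambiguity.
With all weights equal to $1$, they define the characteristic series of $L_1\setminus\{\e\}$ and $L_2\setminus\{\e\}$.
The difference $f$ of these two series has dimension $n$, the total number of nonterminals.

A machine accepting $L_2$ separates the signs of $f$, and a machine accepting its complement separates the signs of $-f$.
In both cases, Theorem~\ref{thm:sign} shows that $f=0$ if, and only if, $f$ vanishes on all words shorter than $R(n,s,c)$.
This is a finite check.
\end{proof}

\section{Future work}\label{sec:future}

\paragraph{The general equivalence problem.}
By Theorem~\ref{thm:factor}, a small grammar can have a very large order only if its shortest words cancel in every sufficiently long factor, on matrices of every moderate size.
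A reduction proving undecidability would have to produce such cancellations.
Conversely, the theorem for one fixed $k$ cannot bound the order on its own.
As in Example~\ref{ex:commutator}, all powers of a homogeneous identity of $k\times k$ matrices cancel in every factor at least twice as long as that identity.
A proof of decidability along these lines needs a further constraint coming from the grammar.

\paragraph{A uniform exponent of periodicity.}
The bound in Corollary~\ref{cor:words}(2) grows with the period.
Is there a computable bound, depending only on $n$, on the exponent of every power occurring in a shortest word?
Decidability of equivalence would imply one.

\paragraph{Multiplicity bounds.}
The only exponential loss in the factor theorem comes from Lemma~\ref{lem:bezout}, which treats~\eqref{eq:matrix} as an arbitrary system of $nk^2$ quadratic equations.
Lemma~\ref{lem:prefix} accepts any multiplicity bound, so an estimate using the matrix structure of these equations would improve the factor theorem and the sign theorem at once.

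\paragraph{From counters to stacks.}
Theorem~\ref{thm:sign} with a pushdown automaton in place of the counter machine would decide equivalence of unambiguous grammars.
Our proof does not extend to this case, because reordering the transitions of a run changes the content of the stack.

\end{document}
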